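\documentclass[11pt,a4paper,twoside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\lin}{lin}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\grass}{\mathcal{G}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Kn}{\mathcal{K}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vb}{{\boldsymbol b}}
\newcommand{\ve}{{\boldsymbol e}}
\newcommand{\vu}{{\boldsymbol u}}
\newcommand{\vx}{{\boldsymbol x}}
\newcommand{\vz}{{\boldsymbol z}}
\newcommand{\vnull}{{\boldsymbol 0}}

\begin{document}

\title{Packing minima and packing sublattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henk, Schymura \& Xue (2021) bounded the number of lattice points in a convex body by a product involving its packing minima. We give a short proof of their inequality, which uses only the definition of these minima and the splitting of a lattice along a subspace.

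The proof yields a sublattice that packs the body and whose index obeys the same bound. The Davenport-type volume inequality of Han, Henk \& Xue (2026) follows by scaling.
\end{abstract}

\maketitle

\section{Introduction}

We write $\Kn$ for the family of \emph{convex bodies} in $\R^n$, meaning compact convex sets with interior points, and $\Lat^n$ for the family of \emph{lattices} of rank $n$ in $\R^n$. The \emph{difference body} of $K\in\Kn$ is $K_c=K-K$, and $\grass(\R^n,k)$ stands for the set of $k$-dimensional linear subspaces of $\R^n$.

Taking the covering minima of Kannan \& Lov\'asz~\cite{KL} as a model, Henk, Schymura \& Xue~\cite{HSX} attached to $K\in\Kn$ and $\Lambda\in\Lat^n$ the \emph{packing minima}
\begin{equation}\label{eq:def}
\rho_i(K,\Lambda)=\inf\bigl\{\rho>0:(\rho K_c+L)\cap\Lambda\neq L\cap\Lambda\text{ for all }L\in\grass(\R^n,n-i)\bigr\},
\end{equation}
where $1\le i\le n$. These numbers are finite and positive. Indeed, given a basis $\vb_1,\dots,\vb_n$ of $\Lambda$, the condition in~\eqref{eq:def} holds once $\rho K_c$ contains all the $\vb_j$, and for small $\rho$ it fails at $L=\lin\{\vb_{i+1},\dots,\vb_n\}$.

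Much of the interest in the packing minima comes from a problem on Minkowski's \emph{successive minima} $\lambda_i(K_c,\Lambda)$, the least $\lambda>0$ for which $\lambda K_c$ contains $i$ linearly independent points of $\Lambda$. Betke, Henk \& Wills~\cite{BHW} conjectured for origin-symmetric $K$, and Malikiosis~\cite{Mal} for all $K\in\Kn$, that
\begin{equation}\label{eq:bhw}
\#(K\cap\Lambda)\le\prod_{i=1}^n\left\lfloor\frac{1}{\lambda_i(K_c,\Lambda)}+1\right\rfloor .
\end{equation}
This is known for $n\le3$ (see~\cite{BHW,Mal}) and open for $n\ge4$. Weaker estimates in all dimensions were found by Henk~\cite{Henk}, Malikiosis~\cite{Mal}, Tointon~\cite{Toi} and Wang \& Xue~\cite{WX}, among others. One has $\rho_i(K,\Lambda)\le\lambda_{n-i+1}(K_c,\Lambda)$ by~\cite[Prop.~1.1]{HSX}, so~\eqref{eq:bhw} predicts the following statement, which is the main result of~\cite{HSX}.

\begin{theo}[{\cite[Thm.~1.3]{HSX}}]\label{thm:main}
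For every $K\in\Kn$ and $\Lambda\in\Lat^n$,
\[
\#(K\cap\Lambda)\le\prod_{i=1}^n\left\lfloor\frac{1}{\rho_i(K,\Lambda)}+1\right\rfloor ,
\]
and equality occurs in every dimension.
\end{theo}

The original proof, the only one we know of, proceeds by projection. It first shows that the infimum in~\eqref{eq:def} is attained at a lattice plane. It then shows that projections do not increase the packing minima, and that a shortest lattice vector lies in every optimal plane belonging to a minimum larger than $\rho_n(K,\Lambda)$. Iterating the last step gives a single projection that preserves all these larger minima. A bound for slices and an induction along a decreasing subsequence of the $\rho_i(K,\Lambda)$ finish the argument (see \cite[Lem.~2.1, 3.2, 4.2--4.4 \& Thm.~4.6]{HSX}).

Here we keep $K$ and $\Lambda$ fixed and run an induction over the subgroups of $\Lambda$, which we \emph{intersect} with the subspaces supplied by~\eqref{eq:def}. These subspaces need not be optimal, rational or nested, and the packing minima of no other body or lattice appear. Hence none of the lemmas just listed is needed. To state what the induction gives, put
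\[
\sigma_d(K,\Lambda)=\max\{\rho_i(K,\Lambda):n-d<i\le n\},\qquad 1\le d\le n .
\]

\begin{theo}\label{thm:sublattice}
For every $K\in\Kn$ and $\Lambda\in\Lat^n$, there is a sublattice $\Lambda'\subseteq\Lambda$ with
\[
K_c\cap\Lambda'=\{\vnull\}\qquad\text{and}\qquad
[\Lambda:\Lambda']\le\prod_{d=1}^n\left\lfloor\frac{1}{\sigma_d(K,\Lambda)}+1\right\rfloor .
\]
\end{theo}

\noindent The first condition says that the translates of $K$ by the vectors of $\Lambda'$ are pairwise disjoint. Theorem~\ref{thm:main}, and also its refinement \cite[Thm.~4.6]{HSX}, then follow by counting cosets.

Counting cosets of a sublattice that avoids $K_c\setminus\{\vnull\}$ is a classical device. It is used with the sublattices $q\Lambda$ in \cite[Thm.~2.1]{BHW} and \cite[Lem.~4.2]{HSX}. The closest precedent for our argument is Henk's proof~\cite[Sect.~2]{Henk} of~\eqref{eq:bhw} up to a factor $2^{n-1}$ for origin-symmetric bodies, in which the vectors of a suitable basis are multiplied by different integers. Packing lattices are also assembled as direct sums by Han, Henk \& Xue~\cite[Thm.~3.4]{HHX}, by means of the projection in \cite[Lem.~4.4]{HSX}. What we add is the induction over subgroups, which makes that projection unnecessary.

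Section~\ref{sect:proof} contains the complete proofs of both theorems. In Section~\ref{sect:consequences} we recover the refined lattice point bound of~\cite{HSX} and the volume bound of~\cite{HHX}. Results of these two papers are numbered as in their arXiv versions.

\section{Packing sublattices and the lattice point inequality}
\label{sect:proof}

\noindent We use one standard fact. If $\Gamma$ is a subgroup of $\Lambda$ and $L$ is any linear subspace, then $\Gamma\cap L$ has rank at most $\dim L$ and is a direct summand of $\Gamma$. The first assertion holds since $\Gamma$ is discrete, and the second since $\Gamma/(\Gamma\cap L)$ is finitely generated and torsion-free, hence free.

\begin{proof}[Proof of Theorem~\ref{thm:sublattice}]
Let $q_d=\lfloor 1/\sigma_d(K,\Lambda)+1\rfloor$, so that $q_1\ge\dots\ge q_n\ge1$. We show by induction on $d\in\{0,\dots,n\}$:
\begin{quote}
\emph{Every subgroup $\Gamma\subseteq\Lambda$ of rank $d$ has a subgroup $\Gamma'$ with $K_c\cap\Gamma'=\{\vnull\}$ and $[\Gamma:\Gamma']\le q_1\cdots q_d$.}
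\end{quote}
The theorem is the case $\Gamma=\Lambda$, and the case $d=0$ is trivial.

Let $d\ge1$. We have $1/q_d<\sigma_d(K,\Lambda)=\rho_i(K,\Lambda)$ for some $i>n-d$. So by~\eqref{eq:def} there is a subspace $L$ of dimension $n-i<d$ with
\begin{equation}\label{eq:L}
\bigl(\tfrac{1}{q_d}K_c+L\bigr)\cap\Lambda\subseteq L .
\end{equation}
Write $\Gamma=\Gamma_0\oplus\Gamma_1$, where $\Gamma_0=\Gamma\cap L$ has rank $e<d$. Take $\Gamma_0'\subseteq\Gamma_0$ from the induction hypothesis and set
\[
\Gamma'=\Gamma_0'\oplus q_d\,\Gamma_1 .
\]
Then $[\Gamma:\Gamma']\le q_1\cdots q_e\cdot q_d^{\,d-e}\le q_1\cdots q_d$. If $\vx=\vu+q_d\vz$ lies in $K_c$, with $\vu\in\Gamma_0'$ and $\vz\in\Gamma_1$, then the lattice point $\vz=\frac{1}{q_d}\vx-\frac{1}{q_d}\vu$ lies in $L$ by~\eqref{eq:L}. Hence $\vz\in\Gamma_0\cap\Gamma_1=\{\vnull\}$, and so $\vx=\vu\in K_c\cap\Gamma_0'=\{\vnull\}$.
\end{proof}

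\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda'$ be as in Theorem~\ref{thm:sublattice}. The difference of two distinct points of $K\cap\Lambda$ belongs to $K_c\setminus\{\vnull\}$, so they lie in different cosets of $\Lambda'$. Therefore
\begin{equation}\label{eq:count}
\#(K\cap\Lambda)\le[\Lambda:\Lambda']\le\prod_{d=1}^n\left\lfloor\frac{1}{\sigma_d(K,\Lambda)}+1\right\rfloor ,
\end{equation}
and the inequality follows from $\sigma_d(K,\Lambda)\ge\rho_{n-d+1}(K,\Lambda)$.

For equality we take, as in~\cite{HSX}, the lattice $\Z^n$ with its standard basis $\ve_1,\dots,\ve_n$ and a box $K=\prod_{i=1}^n[-r_i,r_i]$ with integers $1\le r_1\le\dots\le r_n$. Let $L=\lin\{\ve_{i+1},\dots,\ve_n\}$ and $0<\rho<1/(2r_i)$. The first $i$ coordinates of a point of $\rho K_c+L$ have absolute value less than $1$, so $(\rho K_c+L)\cap\Z^n=L\cap\Z^n$. Thus $\rho_i(K,\Z^n)\ge1/(2r_i)$. The upper bound is then at most $\prod_{i=1}^n(2r_i+1)=\#(K\cap\Z^n)$, and so it is attained.
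\end{proof}

\begin{rem}
The argument does not prove~\eqref{eq:bhw}. If $1/q<\lambda_d(K_c,\Lambda)$, one only obtains a subspace $L$ of dimension less than $d$ with $\frac1qK_c\cap\Lambda\subseteq L$. This is~\eqref{eq:L} without the summand $L$, which absorbed the term $\vu/q_d$ above. In~\cite{Henk} that term is forced to be a lattice point by enlarging the moduli until they divide one another, at the cost of the factor $2^{n-1}$.
\end{rem}

\section{Refined bounds and a volume inequality}
\label{sect:consequences}

\noindent Throughout this section $K\in\Kn$ and $\Lambda\in\Lat^n$ are fixed, and we abbreviate $\rho_i=\rho_i(K,\Lambda)$ and $\sigma_d=\sigma_d(K,\Lambda)$. We first check that~\eqref{eq:count} is the sharper form of Theorem~\ref{thm:main} obtained by Henk, Schymura \& Xue.

\begin{corollary}[{\cite[Thm.~4.6]{HSX}}]\label{cor:refined}
Suppose that the indices $0=j_0<j_1<\dots<j_{m+1}=n$ satisfy $\rho_{j_1}>\dots>\rho_{j_{m+1}}$, and that $\rho_j\le\rho_{j_k}$ whenever $j_{k-1}<j\le j_k$. Then
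\[
\#(K\cap\Lambda)\le\prod_{k=1}^{m+1}\left\lfloor\frac{1}{\rho_{j_k}}+1\right\rfloor^{j_k-j_{k-1}} .
\]
\end{corollary}

\begin{proof}
For $j_{k-1}<j\le j_k$, the assumptions give $\sigma_{n-j+1}=\max\{\rho_j,\dots,\rho_n\}=\rho_{j_k}$. Insert this into~\eqref{eq:count}.
\end{proof}

Next, let $\delta^l(K)$ be the \emph{lattice packing density} of $K$, that is, the supremum of $\vol(K)/\det(\Gamma)$ over all $\Gamma\in\Lat^n$ whose translates of $K$ have pairwise disjoint interiors. Davenport asked whether the upper bound in Minkowski's 2nd Theorem can be improved by the factor $\delta^l(K)$ (cf.~\cite[Sect.~1]{HHX}). Han, Henk \& Xue proved the version for packing minima, and it is the limiting case of Theorem~\ref{thm:sublattice}.

\begin{corollary}[{\cite[Thm.~1.2 \& 3.4]{HHX}}]\label{cor:volume}
We have
\[
\frac{\vol(K)}{\det(\Lambda)}\le\delta^l(K)\prod_{d=1}^n\frac{1}{\sigma_d}\le\delta^l(K)\prod_{i=1}^n\frac{1}{\rho_i}.
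\]
\end{corollary}

\begin{proof}
Let $t>0$. By~\eqref{eq:def} we have $\sigma_d(K,\frac1t\Lambda)=\sigma_d/t$. Applied to $\frac1t\Lambda$, Theorem~\ref{thm:sublattice} gives a packing lattice $\Lambda_t$ of $K$ with
\[
\det(\Lambda_t)\le\frac{\det(\Lambda)}{t^n}\prod_{d=1}^n\left(\frac{t}{\sigma_d}+1\right)=\det(\Lambda)\prod_{d=1}^n\left(\frac{1}{\sigma_d}+\frac1t\right).
\]
Since $\vol(K)\le\delta^l(K)\det(\Lambda_t)$, the first inequality follows as $t\to\infty$. The second is again due to $\sigma_d\ge\rho_{n-d+1}$.
\end{proof}

\end{document}
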